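\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\gpf}{\mathcal{E}^{\mathrm{GP}}}
\newcommand{\gpe}{E^{\mathrm{GP}}}
\newcommand{\gpm}{\Psi^{\mathrm{GP}}}
\newcommand{\gpdom}{\mathscr{D}^{\mathrm{GP}}}
\newcommand{\gve}{E^{\mathrm{gv}}}
\newcommand{\tfm}{\rho^{\mathrm{TF}}}
\newcommand{\rtf}{R_{\mathrm{h}}}
\newcommand{\At}{\mathcal{A}_{\mathrm{bulk}}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}

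\title{A Short Proof of the Giant Vortex Transition in the Gross-Pitaevskii
Theory on a Disc with Dirichlet Boundary Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Gross-Pitaevskii functional on the unit disc with Dirichlet
boundary conditions, coupling $\eps^{-2}$ and angular velocity
$\Omega=\Omega_0\eps^{-2}|\log\eps|^{-1}$. Correggi, Pinsker, Rougerie and
Yngvason showed that for $\Omega_0>2(3\pi)^{-1}$ and small $\eps$ the bulk of the
condensate is free of vortices. We give a short, self-contained proof of this
theorem and of the accompanying energy and degree asymptotics. Vortex balls are
replaced by an average of the circulation over circles, which is controlled by
Plancherel's theorem and the inequality $k^2\ge|k|$ for integers $k$. The argument
gives more: every minimizer is exactly of the form $g(r)e^{in\vartheta}$, up to a
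constant phase. In particular the symmetry breaking asserted by those authors does
not occur in this regime, and we identify the term missing from their computation.
\end{abstract}

\tableofcontents

\section{Introduction and Main Results}

A Bose-Einstein condensate held by hard walls can be rotated arbitrarily fast. As
the speed grows it first fills with vortices, and then the centrifugal force presses
it into a thin ring. Beyond a third critical speed the vortices leave the ring,
which keeps a large circulation. This last phase is called a giant vortex
\cite{FB}. Within Gross-Pitaevskii (GP) theory on a disc, its existence was proved
in \cite{CRY} for Neumann and in \cite{CPRY} for Dirichlet boundary conditions. In
the Neumann case the threshold found there is known to be sharp \cite{R}.

Our subject is the Dirichlet problem. Let $\B$ be the unit disc, with polar
coordinates $(r,\vartheta)$. The GP functional is
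\begin{equation}
\gpf[\Psi]:=\int_\B\Big\{|\nabla\Psi|^2
-2\Omega\,\mathrm{Im}\,(\Psi^*\partial_\vartheta\Psi)+\eps^{-2}|\Psi|^4\Big\}
\end{equation}
on $\gpdom:=\{\Psi\in H^1_0(\B):\|\Psi\|_2=1\}$. We write $\gpe$ for its minimum and
$\gpm$ for any minimizer. Throughout the paper
\begin{equation}\label{regime}
\Omega=\frac{\Omega_0}{\eps^2|\log\eps|},\qquad \Omega_0>\frac{2}{3\pi}
\ \text{ fixed},\qquad \eps\to0 .
\end{equation}
We reprove the giant vortex theorem of \cite{CPRY}, that is, Theorem 1.3 there
together with its companions, Theorems 1.4 and 1.5. The results of that paper on
slower rotation are not discussed.

\subsection{The Regime $\Omega\sim\eps^{-2}|\log\eps|^{-1}$: The Giant Vortex as Exact Ground State}

The Thomas-Fermi (TF) density and the radius of its central hole are
\[
\tfm(r):=\tfrac12\eps^2\Omega^2\big[r^2-\rtf^2\big]_+,\qquad
\rtf^2:=1-\frac{2}{\sqrt\pi\,\eps\Omega},
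\]
and the bulk of the condensate, as defined in \cite{CPRY}, is
\[
\At:=\big\{\rtf+\eps|\log\eps|^{-1}\le r\le 1-\eps^{3/2}|\log\eps|^2\big\}.
\]
For $n\in\Z$ let $E_n$ be the minimum of $\gpf$ among the functions
$f(r)e^{in\vartheta}\in\gpdom$ with $f$ real, and fix a minimizing profile
$g_n\ge0$. Put $\gve:=\inf_{n\in\Z}E_n$. We call an integer $n$ \emph{admissible} if
\begin{equation}\label{admissible}
|n-n_*|\le\eps^{-2/3},\qquad n_*:=\Omega-\frac{2}{3\sqrt\pi\,\eps}.
\end{equation}

\begin{teo}[\textbf{Ground states are giant vortices}]\label{exact}
\mbox{}\\
Assume \eqref{regime} and let $\eps$ be small enough. For every GP minimizer there
are an admissible integer $n$ and a constant $\alpha\in\R$ such that
\[
\gpm=e^{i\alpha}g_n(r)e^{in\vartheta}\qquad\text{in }\B .
\]
\end{teo}

The results of \cite{CPRY} are thereby reduced to an estimate for an ordinary
differential equation.

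\begin{teo}[\textbf{Absence of vortices, energy and degree}]\label{main}
\mbox{}\\
Assume \eqref{regime} and let $\eps$ be small enough.
\begin{enumerate}
\item No GP minimizer vanishes in $\{0<r<1\}$, and everywhere in $\At$
\[
\big||\gpm|^2-\tfm\big|\le\OO\big(\eps^{-2/3}|\log\eps|^{-4/3}\big)\ll\tfm .
\]
\item $\gpe=\gve$. The infimum defining $\gve$ is attained, and if it is attained at
$n=[\Omega]-\omega_{\rm opt}$, where $[\Omega]$ is the integer part of $\Omega$, then
\[
\omega_{\rm opt}=\frac{2}{3\sqrt\pi\,\eps}\big(1+\OO(\eps^{1/3})\big).
\]
\item On every circle of radius $0<r<1$ about the origin, $\gpm$ has degree
\[
\Omega-\frac{2}{3\sqrt\pi\,\eps}\big(1+\OO(\eps^{1/3})\big).
\]
\end{enumerate}
\end{teo}

\begin{rem}[Comparison with \cite{CPRY}]
The three items contain Theorems 1.3, 1.4 and 1.5 of \cite{CPRY}. The remainders
there are $\OO(\eps^{-3/4}|\log\eps|^2)$ for the density,
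$\OO(|\log\eps|^2(\log|\log\eps|)^{-2})$ for the energy, and $\OO(|\log\eps|^{-4})$
in place of $\OO(\eps^{1/3})$. The hypothesis of their Theorem 1.4 is printed as
$\Omega_0>(3\pi)^{-1}$. We read this as a misprint for \eqref{regime}, which is the
hypothesis of the proposition from which that theorem is deduced, and we claim
nothing for $\Omega_0\le2(3\pi)^{-1}$.
\end{rem}

\begin{rem}[Rotational symmetry]
Theorem \ref{exact} contradicts \cite[Theorem 1.6]{CPRY}, according to which no
minimizer is an eigenfunction of angular momentum once $\eps\Omega$ is large and
$\eps$ is small. The second variation computed there lacks an interface term, which
reverses its sign. This is explained in Section \ref{sec symmetry}.
\end{rem}

\subsection{Method of Proof and Earlier Work}

We begin as in \cite{CRY,CPRY}. Writing $\Psi=g_ne^{in\vartheta}u$ decouples the
energy \cite{LM}, and an integration by parts turns the rotation term into the
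integral of the vorticity of $u$ against a potential function $F$. This integral has
to be bounded by the remaining, positive terms.

Where $|F|<g_n^2$, it suffices that the vorticity is pointwise at most
$|\nabla u|^2$. This bound is the basis of the treatment of soft traps in
\cite{CPRY2,CD}. For hard walls $|F|/g_n^2$ is of order $|\log\eps|$, so the
logarithmic cost of a vortex is needed, with its exact constant. In \cite{CRY,CPRY}
it comes from the vortex ball construction \cite{J,Sa} and the Jacobian estimate
\cite{JS}. These require an a priori bound on the local energy, which leads to a
decomposition into good and bad cells. A remark in \cite[Section 1.3]{CRY} suggests
shortening this step by means of a weighted Jacobian estimate due to Jerrard (see
\cite[Lemma 4.1]{AJR}), which also comes from the vortex ball theory. Aftalion,
Jerrard and Royo-Letelier \cite{AJR} combined that estimate in the bulk with the
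pointwise bound at low density to prove exact symmetry at \emph{slow} rotation. We
borrow this scheme from them.

Three points make the present proof short.
\begin{itemize}
\item The logarithmic bound (Proposition \ref{vorticity}) is proved in about a page,
for an arbitrary smooth map, by averaging over circles. No vortices are located and
no energy bound is assumed. The underlying identity is a planar form of the
Fefferman-de la Llave decomposition \cite{FL,HS}. Its combination with the
integrality of particle numbers is familiar from Coulomb systems, but we are not
aware of an earlier application to the degree.
\item We have $|F|<g_n^2$ in the whole hole, down to the origin. We can therefore
work on the entire disc, and no decay, $L^\infty$ or gradient estimate for $\gpm$ is
needed.
\item The integer $n$ is read off from $\gpm$ on one circle, instead of being
optimized beforehand. This makes the term left over by the integration by parts
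quadratically small.
\end{itemize}
We use no lemma from the papers just cited. We take for granted only textbook
material, such as the existence and smoothness of minimizers and elementary facts
about Bessel functions.

\subsection{Organization of the Paper}

Section \ref{sec profile} deals with the profile $g_n$ and the potential function.
Section \ref{sec vorticity}, which can be read on its own, contains the vorticity
estimate. The theorems are proved in Section \ref{sec proof}. Section
\ref{sec symmetry} comments on symmetry breaking and is not used in the proofs.

\section{Preliminary Estimates: The Giant Vortex Profile}\label{sec profile}

From now on $n$ is admissible, $g:=g_n$ and $\eps$ is small. Positive constants
$c,C$ and all remainders are uniform in $n$, and may depend on $\Omega_0$. We set
\[
L:=|\log\eps|,\qquad \ell:=\frac1{\sqrt\pi\,\eps\Omega},\qquad d:=\Omega^{-2/3},
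\qquad \eta:=\frac d\ell,\qquad s:=1-\frac{1-r}{\ell}.
\]
Here $\ell\propto\eps L$ is the width of the condensate, and $s$ runs from $0$ to
$1$ across it. We have $\eta\propto(\eps/L)^{1/3}$ and
\begin{equation}\label{scales}
\Omega\ell^2=\frac{L}{\pi\Omega_0},\qquad
\frac{\eps^2}{d^2}=\frac{d}{\pi\ell^2},\qquad
n_*=\Omega-\tfrac23\Omega\ell,\qquad
\tfm=\frac{[s]_+}{\pi\ell}+\OO(1).
\end{equation}

\subsection{The Density}

The profile is continuous on $[0,1]$, smooth on $(0,1]$, positive on $(0,1)$ and
zero at both endpoints. It solves
\begin{equation}\label{EL}
-\Delta g+n^2r^{-2}g+2\eps^{-2}g^3=\lambda g,\qquad
\lambda=E_n+2n\Omega+\eps^{-2}\int_\B g^4 .
\end{equation}
Testing against $g$ shows that $\lambda>n^2$. With $R:=n/\sqrt\lambda<1$ the equation
becomes
\begin{equation}\label{ode}
\Delta g=2\eps^{-2}(g^2-\sigma)g,\qquad
\sigma(r):=\tfrac12\eps^2n^2\big(R^{-2}-r^{-2}\big).
\end{equation}
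The function $\sigma$ is increasing and vanishes at $R$.

\begin{lem}[\textbf{Shape of $g$}]\label{shape}
\mbox{}\\
If $r'\le r\le r''$, then $g(r)\ge\min\{g(r'),g(r'')\}$.
\end{lem}

\begin{proof}
Otherwise the minimum of $g$ over $[r',r'']$ is attained at an interior point $p$,
and its maximum over $[0,p]$ at an interior point $q$, with $g(q)>g(p)$. By
\eqref{ode}, $\sigma(p)\le g^2(p)<g^2(q)\le\sigma(q)$. This is impossible since
$q<p$.
\end{proof}

\begin{pro}[\textbf{Pointwise estimate of $g$}]\label{density}
\mbox{}\\
We have $R=1-\ell+\OO(d)$ and
\begin{equation}\label{gTF}
g^2=\frac{[s]_++\OO(\eta)}{\pi\ell}\qquad\text{for } r\le1-\eps^{3/2}L^2 .
\end{equation}
The upper bound contained in \eqref{gTF} holds for all $r\le1$.
\end{pro}

\begin{proof}
\emph{Step 1.} For $0<r<1$ and $\varrho>0$ we claim that
\begin{align}
g^2(r)&\le[\sigma(r+\varrho)]_++6\eps^2\varrho^{-2},\label{upper}\\
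g^2(r)&\ge\sigma(r-\varrho)-3\eps^2\varrho^{-2}
\qquad\text{if }\varrho<r<1-\varrho.\label{lower}
\end{align}
Both are standard applications of the maximum principle. Fix a point $x$ with
$|x|=r$, and let $\B(x,\varrho)$ be the ball of radius $\varrho$ about it.

Take first $\varphi(y)=1-|y-x|^2/\varrho^2$. The maximum of $g\varphi$ over
$\B\cap\B(x,\varrho)$ is attained at a point $y$ where $g,\varphi>0$. There
\[
\frac{\Delta g}{g}\le\frac{2|\nabla\varphi|^2}{\varphi^2}
-\frac{\Delta\varphi}{\varphi}\le\frac{12}{\varrho^2\varphi^2}.
\]
By \eqref{ode}, $(g\varphi)^2(y)\le[\sigma(|y|)]_++6\eps^2\varrho^{-2}$, and
\eqref{upper} follows because $g(x)\le(g\varphi)(y)$.

Next let $\varphi$ be the first Dirichlet eigenfunction of $\B(x,\varrho)$, with
$\varphi(x)=\max\varphi=1$. Its eigenvalue is $(2.40\ldots)^2\varrho^{-2}<6\varrho^{-2}$.
At a minimum point $y$ of $g/\varphi$ we have
$\Delta g/g\ge\Delta\varphi/\varphi\ge-6\varrho^{-2}$, hence
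$g^2(y)\ge\sigma(|y|)-3\eps^2\varrho^{-2}$. Since
$g(x)\ge g(y)/\varphi(y)\ge g(y)$, we obtain \eqref{lower}.

\emph{Step 2.} Note that $\sigma'=\eps^2n^2r^{-3}$ and
$\eps^2n^2=(1+\OO(\ell))/(\pi\ell^2)$. Thus \eqref{lower} with $\varrho=d$ gives
$g^2\ge c\ell^{-2}(r-R-Cd)$ for $r<1-d$, and the normalization of $g$ forces
$1-R\le C\ell$. Consequently $[\sigma]_+=[r-R]_+/(\pi\ell^2)+\OO(1)$ for $r\le1+d$.
Now \eqref{upper} and \eqref{lower} with $\varrho=d$ yield
\begin{equation}\label{gR}
g^2=\frac{[r-R]_++\OO(d)}{\pi\ell^2}\qquad\text{for }r\le1-d,
\end{equation}
with the upper bound valid up to $r=1$. For $r\le R-d$ we may also take
$\varrho=R-r$ in \eqref{upper}, so this region carries a mass
$\OO(\eps^2/d)=\OO(\eta^2)$. The normalization therefore reads
$1=(1-R)^2\ell^{-2}+\OO(\eta)$. Hence $R=1-\ell+\OO(d)$, and only the lower bound in
\eqref{gTF} for $r>1-d$ remains to be shown.

\emph{Step 3.} Let $m:=(1-C\eta)/(\pi\ell)$, with $C$ so large that $g^2(1-d)\ge m$
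and $\sigma\ge m$ on $[1-d,1]$. On this interval
\[
h(r):=\sqrt m\,\tanh\Big(\frac{\sqrt m}{2\eps}\log\frac1r\Big)
\quad\text{satisfies}\quad
\Delta h=\frac{(h^2-m)h}{2\eps^2r^2}\ge2\eps^{-2}(h^2-m)h .
\]
Suppose that $(p,q)\subset[1-d,1]$ is a maximal interval on which $g<h$. Then $g=h$
at $p$ and $q$, so $W:=r(g'h-gh')$ satisfies $W(p)\le0\le W(q)$. But
$W'=rgh\,(\Delta g/g-\Delta h/h)<0$ on $(p,q)$, a contradiction. Hence $g\ge h$. If
$1-r\ge\eps^{3/2}L^2$, the argument of $\tanh$ is at least $cL^{3/2}$, and so
$h^2\ge m(1-\eta)$.
\end{proof}

\subsection{The Potential Function}

Following \cite{CRY,CPRY} we introduce
\[
B(r):=\Omega r-\frac nr,\qquad F(r):=2\int_0^r\diff r'\,g^2(r')B(r').
\]
Let $\tau:=L^{-2}$ and consider the annuli
\[
\A:=\{\tau<s<1-\tau\},\qquad \A_0:=\{\tfrac1{10}\le s\le\tfrac9{10}\}.
\]
By \eqref{gTF},
\begin{equation}\label{gA}
g^2=\frac{s}{\pi\ell}\,(1+o(1))\ge\frac{c\tau}{\ell}\qquad\text{on }\A .
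\end{equation}
Given a circle $\{r=r_0\}\subset\A_0$, we subtract the boundary value of $F$ outside
it, and compare the result with an explicit function supported in
$\{2\tau\le s\le1-2\tau\}$:
\[
\tilde F:=F-F(1)\mathbf 1_{\{r>r_0\}},\qquad
\phi:=\frac{4\Omega\ell}{3\pi}\,s\,\big[s(1-s)-2\tau\big]_+ .
\]

\begin{pro}[\textbf{Bounds on the potential function}]\label{potential}
\mbox{}\\
Uniformly in $r_0$,
\begin{gather}
F(1)=\pi^{-1}(n_*-n)+o(\eps^{-2/3}),\label{F1}\\
|\tilde F|\le\big(1-\tfrac15r^2\big)g^2\qquad\text{on }\B\setminus\A,\label{Fout}\\
|\tilde F+\phi|\le CL^{-1}g^2,\qquad
\phi\le\Big(\frac1{3\pi\Omega_0}+o(1)\Big)Lg^2\qquad\text{on }\A.\label{Fin}
\end{gather}
\end{pro}

\begin{proof}
For $|s|\le1$, a Taylor expansion and \eqref{scales} give
\begin{equation}\label{B}
B=2\Omega\ell\big(s-\tfrac23\big)+(n_*-n)+\OO(L)=\OO(\eps^{-1}).
\end{equation}

\emph{Step 1: the hole.} For $r<R$ put $z:=1-r^2/R^2$, and denote by a dot the
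derivative with respect to $\log r$. By \eqref{ode}, $\ddot g\ge n^2zg$. Thus $g$ is
a bounded convex function of $\log r$, and $\dot g\ge0$. We multiply by $2\dot g$
and integrate from $r=0$. Since $z$ decreases, this gives
\[
rg'=\dot g\ge n\sqrt z\,g .
\]
On the other hand $-rB=n(z+\beta(1-z))$, where $\beta:=-RB(R)/n$ satisfies
$0<\beta\le C\ell$ by \eqref{B}. Let $w:=1-r^2/4$. Using $r^2\le1-z$ we find
\begin{align*}
\frac{r\,(wg^2)'}{2g^2}-r|B|
&\ge n\sqrt z\,\Big(1-\frac{1-z}4\Big)-\frac{1-z}4-nz-n\beta(1-z)\\
&=n(1-z)\Big\{\frac{\sqrt z}{1+\sqrt z}-\frac{\sqrt z}4-\frac1{4n}-\beta\Big\}.
\end{align*}
The braces are at least $\frac14\sqrt z-C\ell$. This is positive for $r\le R-d$,
because there $z\ge d\gg\ell^2$. Hence $2g^2|B|\le(wg^2)'$, and by integration
\begin{equation}\label{hole}
|F|\le\big(1-\tfrac14r^2\big)g^2\qquad\text{for }r\le R-d .
\end{equation}

\emph{Step 2: the two edges.} Let $\bar r$ be the radius where $s=\frac12$. On
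$\{s\le\tau\}$ we have $g<g(\bar r)$ by \eqref{gTF}, so Lemma \ref{shape} shows that
$g$ is nondecreasing there. For $r\ge R-d$ with $s\le\tau$ it follows from
\eqref{B} and \eqref{hole} that
\[
|F(r)|\le|F(R-d)|+C\eps^{-1}\tau\ell\,g^2(r)\le\big(\tfrac34+o(1)\big)g^2(r),
\]
since $\eps^{-1}\tau\ell\le C/L$.

If $s\ge1-\tau$ and $r'\ge r$, then $g^2(r')\le3g^2(\bar r)$ by Proposition
\ref{density}, and therefore $g^2(r')\le3g^2(r)$ by Lemma \ref{shape}. Thus
\[
|\tilde F(r)|\le2\int_r^1\diff r'\,g^2|B|\le CL^{-1}g^2(r).
\]
This completes the proof of \eqref{Fout}.

\emph{Step 3: the bulk.} By \eqref{hole} and \eqref{gTF}, $F(R-d)=\OO(\eta/\ell)$.
We integrate the product of \eqref{gTF} and \eqref{B} from $R-d$ onwards. The layer
at $r=1$ where only the upper bound on $g$ is available has width less than $d$, and
contributes $\OO(\eta/\eps)$. For $0\le s\le1$ we obtain
\[
F=-\frac{4\Omega\ell}{3\pi}\,s^2(1-s)+\frac{n_*-n}{\pi}\,s^2+\OO(\eta/\eps).
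\]
As $\eta/\eps=o(\eps^{-2/3})$, this proves \eqref{F1}. On $\A$ it also gives
$|\tilde F+\phi|\le C\Omega\ell\tau s+C\eps^{-2/3}$, while
$\phi\le\Omega\ell s/(3\pi)$ because $s(1-s)\le\frac14$. Now \eqref{Fin} follows from
\eqref{gA} and $\Omega\ell^2=L/(\pi\Omega_0)$.
\end{proof}

\section{A Vorticity Estimate without Vortex Balls}\label{sec vorticity}

In this section $u$ is a smooth complex function on an open subset of $\R^2$,
$\xi>0$ is arbitrary, and the constants are universal. Set
\[
j:=\mathrm{Im}\,(u^*\nabla u),\qquad e_\xi:=|\nabla u|^2+\xi^{-2}(1-|u|^2)^2 .
\]
Since $\curl j=2\,\mathrm{Im}\,(\partial_1u^*\partial_2u)$, we have the pointwise
bounds
\begin{equation}\label{pointwise}
|\curl j|\le|\nabla u|^2,\qquad 2\big|1-|u|^2\big|\,|\nabla u|\le\xi e_\xi .
\end{equation}
For a vector field, $\oint$ denotes the counterclockwise circulation, and for a
scalar the integral with respect to arc length. The following lemma is a simple
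variant of the estimates on circles in \cite{J}.

\begin{lem}[\textbf{Approximate quantization of the circulation}]\label{quant}
\mbox{}\\
On any circle of length at least $\xi$,
\[
\dist\Big(\oint j,\,2\pi\Z\Big)\le C\xi\oint e_\xi .
\]
\end{lem}

\begin{proof}
If $|u|\ge\frac12$ on the circle, then $\oint j/|u|^2\in2\pi\Z$, and
$\big|j-j/|u|^2\big|\le\xi e_\xi$ by \eqref{pointwise}. Otherwise either
$|u|\le\frac34$ on the whole circle, or $|u|$ passes from $\frac12$ to $\frac34$ along
it. The potential term in the first case, and \eqref{pointwise} in the second, give
$\xi\oint e_\xi\ge c$. The distance to $2\pi\Z$ is always at most $\pi$.
\end{proof}

\begin{pro}[\textbf{Vorticity estimate}]\label{vorticity}
\mbox{}\\
Let $\phi\ge0$ be Lipschitz with compact support, let $\xi\le a<b$, and put
$\kappa:=b\|\nabla\phi\|_\infty$. If $u$ is smooth on an open set $U$ containing
every point within distance $b$ of the support of $\phi$, then
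\begin{equation}\label{key}
\Big|\int\phi\,\curl j\Big|\le\frac{1+C\xi/a}{\log(b/a)}\int_U(\phi+\kappa)\,e_\xi
+\kappa\int_U|\nabla u|^2 .
\end{equation}
\end{pro}

\begin{proof}
For a vector field $Y$ write $\Gamma_Y(x,t):=\oint_{\partial\B(x,t)}Y$.

\emph{Step 1: Plancherel.} For fixed $t$, $\Gamma_Y$ is the convolution of $Y$ with
a vector measure, namely the rotated gradient of the indicator function of
$\B(0,t)$. Its Fourier transform has modulus $2\pi t\,|J_1(t|k|)|$, where $J_1$ is
the Bessel function. The identity $(J_0^2+J_1^2)'(t)=-2J_1^2(t)/t$ gives
$\int_0^\infty\diff t\,J_1^2(t)/t=\frac12$. Hence, for every Borel field $Y\in L^2$,
\begin{equation}\label{plancherel}
\int_0^\infty\frac{\diff t}{t^3}\int_{\R^2}\diff x\,\Gamma_Y(x,t)^2
\le2\pi^2\int_{\R^2}|Y|^2 .
\end{equation}
Let $X:=j/|u|$, with $X:=0$ where $u=0$. Then $|X|\le|\nabla u|$, and
$|j-X|\le\xi e_\xi$ by \eqref{pointwise}. If $\phi(x)>\nu>0$ and $t\le b$, the circle
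$\partial\B(x,t)$ lies in $U_\nu:=U\cap\{\phi+\kappa>\nu\}$. We apply
\eqref{plancherel} to $Y=X\mathbf 1_{U_\nu}$, keep only these circles on the left,
and integrate over $\nu>0$. The result is
\begin{equation}\label{weighted}
\int_a^b\frac{\diff t}{t^3}\int\diff x\,\phi(x)\,\Gamma_X(x,t)^2
\le2\pi^2\int_U(\phi+\kappa)|\nabla u|^2 .
\end{equation}

\emph{Step 2: integrality.} Every real number $\gamma$ satisfies
$2\pi|\gamma|\le\gamma^2+2\pi\dist(\gamma,2\pi\Z)$. We take $\gamma=\Gamma_X$ and use
Lemma \ref{quant} together with $|j-X|\le\xi e_\xi$. For $\phi(x)>0$ and
$a\le t\le b$ this gives
\begin{equation}\label{integer}
2\pi|\Gamma_j(x,t)|\le\Gamma_X(x,t)^2+C\xi\oint_{\partial\B(x,t)}e_\xi .
\end{equation}

\emph{Step 3: averaging.} By the theorems of Stokes and Fubini,
\[
\int\diff x\,\phi(x)\,\Gamma_j(x,t)=\int_U\diff y\,\curl j(y)\int_{\B(y,t)}\phi .
\]
The inner integral differs from $\pi t^2\phi(y)$ by at most $\pi t^2\kappa$. Using
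\eqref{pointwise} and \eqref{integer}, we get
\begin{align*}
2\pi^2t^2\Big\{\Big|\int\phi\,\curl j\Big|-\kappa\int_U|\nabla u|^2\Big\}
&\le2\pi\int\diff x\,\phi\,|\Gamma_j|\\
&\le\int\diff x\,\phi\,\Gamma_X^2+C\xi t\int_U(\phi+\kappa)\,e_\xi .
\end{align*}
Multiply by $t^{-3}$, integrate over $[a,b]$ and insert \eqref{weighted}.
\end{proof}

\section{The Giant Vortex Regime}\label{sec proof}

\subsection{Energy Decoupling and Lower Bound}

Given $\Psi\in\gpdom$ and an admissible $n$, define $u$ on $\{0<r<1\}$ by
$\Psi=g\,e^{in\vartheta}u$. With $j$ as above, set
\[
\mathfrak e:=g^2|\nabla u|^2+\eps^{-2}g^4(1-|u|^2)^2,\qquad
\F[u]:=\int_\B r^2\,\mathfrak e,\qquad
\Gamma(r):=\oint_{\partial\B(0,r)}j .
\]
From now on $\xi:=\eps^{3/2}L^2$. By \eqref{gA} we have
$\eps^{-2}g^2\ge c\eps^{-3}L^{-3}\ge\xi^{-2}$ on $\A$, and so
\begin{equation}\label{compare}
g^2e_\xi\le\mathfrak e\qquad\text{on }\A .
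\end{equation}

\begin{pro}[\textbf{Lower bound on the GP energy}]\label{coercive}
\mbox{}\\
For all $\Psi\in\gpdom$, all admissible $n$ and all circles $\{r=r_0\}\subset\A_0$,
\begin{equation}\label{lowerbound}
\gpf[\Psi]\ge E_n+c\,\F[u]-F(1)\,\Gamma(r_0).
\end{equation}
\end{pro}

\begin{proof}
Since a point has zero capacity, $C_c^\infty(\B\setminus\{0\})$ is dense in
$H^1_0(\B)$. The energy and $\Gamma(r_0)$ are continuous in $H^1$, the latter by the
$H^{1/2}$ trace theorem, and $\F$ is lower semicontinuous by Fatou's lemma. We may
therefore assume that $\Psi\in C_c^\infty(\B\setminus\{0\})$.

Substitution gives
\[
\gpf[\Psi]=\int_\B\Big\{|\nabla(gu)|^2+\Big(\frac{n^2}{r^2}-2n\Omega\Big)g^2|u|^2
+\eps^{-2}g^4|u|^4-2g^2B\,\vec e_\vartheta\cdot j\Big\}.
\]
We use $\int|\nabla(gu)|^2=\int(g^2|\nabla u|^2-|u|^2g\Delta g)$, equation \eqref{EL}
and $\|\Psi\|_2=1$, and then integrate by parts on $(0,r_0)$ and on $(r_0,1)$:
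\begin{align}
\gpf[\Psi]-E_n&=\int_\B\mathfrak e-\int_0^1\diff r\,F'(r)\Gamma(r)\notag\\
&=\int_\B\big\{\mathfrak e+\tilde F\curl j\big\}-F(1)\Gamma(r_0).\label{decoupling}
\end{align}
Outside $\A$ the last integrand is at least $\frac15r^2\mathfrak e$, by \eqref{Fout}
and \eqref{pointwise}.

Inside we apply Proposition \ref{vorticity} with $U=\A$, $a=L\xi$ and $b=\tau^2\ell$.
Then
\[
\log(b/a)=\tfrac12L+\OO(\log L),\qquad
\kappa\le C\Omega\ell\tau^2\le CL^{-1}g^2\quad\text{on }\A .
\]
Together with \eqref{Fin} and \eqref{compare}, this gives
\[
\Big|\int_\A\tilde F\curl j\Big|
\le\Big|\int\phi\,\curl j\Big|+\frac CL\int_\A g^2|\nabla u|^2
\le\Big(\frac2{3\pi\Omega_0}+o(1)\Big)\int_\A\mathfrak e .
\]
Since $2/(3\pi\Omega_0)<1$, \eqref{lowerbound} follows from \eqref{decoupling}.
\end{proof}

\subsection{Completion of the Proofs}

\begin{proof}[Proof of Theorem \ref{exact}]
Let $\gpm$ be a minimizer. It is smooth in $\B$ by elliptic regularity.

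\emph{Step 1: choice of $r_0$ and $n$.} The integral of $s/(\pi\ell)$ over $\A_0$
tends to $\frac45$, whereas $\gpm$ has mass $1$. So there is a circle
$\{r=r_0\}\subset\A_0$ on which the mean value $Q$ of $|\gpm|^2$ is at most
$\frac43s/(\pi\ell)$. By \eqref{gA}, $Q\le\frac32g_n^2(r_0)$ for every admissible
$n$. If $P$ is the mean value of $\mathrm{Im}\,((\gpm)^*\partial_\vartheta\gpm)$ on
the same circle, then
\[
\Gamma(r_0)=2\pi\,\frac{P-nQ}{g_n^2(r_0)},
\]
and $P,Q$ do not depend on $n$. As $\gpe\le E_n$, Proposition \ref{coercive} gives
\begin{equation}\label{basic}
0\le c\,\F[u]\le F(1)\,\Gamma(r_0)<\infty\qquad\text{for every admissible }n .
\end{equation}
By \eqref{F1}, $F(1)$ is positive for the smallest admissible integer $n_-$ and
negative for the largest one $n_+$. Hence \eqref{basic} implies $n_-Q\le P\le n_+Q$.
We can therefore fix an admissible $n$ with $|P-nQ|\le Q/2$. For this choice
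$|\Gamma(r_0)|\le\frac32\pi$, and consequently
\begin{equation}\label{nearzero}
|\Gamma(r_0)|\le3\dist(\Gamma(r_0),2\pi\Z).
\end{equation}

\emph{Step 2: the circulation is quadratically small.} On $\A_0$ we have
$g^2\ge c/\ell$, so $\int_{\A_0}e_\xi\le C\ell\,\F[u]$ by \eqref{compare}. Since
$\A_0$ has width $\frac45\ell$, it contains a circle $\{r=r_1\}$ on which
$\oint e_\xi\le C\F[u]$. Lemma \ref{quant} and Stokes' theorem give
\[
\dist(\Gamma(r_1),2\pi\Z)\le C\xi\,\F[u],\qquad
|\Gamma(r_0)-\Gamma(r_1)|\le\int_{\A_0}|\nabla u|^2\le C\ell\,\F[u].
\]
As $\xi\le\ell$, \eqref{nearzero} yields $|\Gamma(r_0)|\le C\ell\,\F[u]$. Inserting
this and \eqref{F1} into \eqref{basic}, we find
\[
\F[u]\le C\eps^{-2/3}\ell\,\F[u].
\]
Since $\eps^{-2/3}\ell\to0$ and $\F[u]$ is finite, $\F[u]=0$. Thus $u$ is a constant
of modulus one on $\{0<r<1\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
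By Theorem \ref{exact}, $|\gpm|=g_n$ for an admissible $n$, and $g_n>0$ for $0<r<1$.
On $\At$, \eqref{gTF} and \eqref{scales} give
$|g_n^2-\tfm|\le C\eta/\ell\le C\eps^{-2/3}L^{-4/3}$, whereas
$\tfm\ge c\eps^{-1}L^{-3}$. This is item 1.

Next, $\gpe\le\gve\le E_n=\gpe$. If $E_{n'}=\gve$, then $g_{n'}e^{in'\vartheta}$ is a
GP minimizer, so $n'$ is admissible by Theorem \ref{exact}. Finally, the degree of
$\gpm$ on the circles in question is $n$. Items 2 and 3 now follow from
\eqref{admissible}.
\end{proof}

\section{On Rotational Symmetry Breaking}\label{sec symmetry}

We explain why the argument of \cite[Section 5]{CPRY} does not rule out Theorem
\ref{exact}. Let $\Psi=g\,e^{in\vartheta}$ with $n$ admissible, let
$\mu:=\lambda-2n\Omega=-\Omega^2(1+o(1))$ be its chemical potential, and let $R_*$ be
the maximum point of $g$. Adapting a trial function of Seiringer \cite{Se}, that
paper evaluates the second variation $\mathcal Q$ of the energy, for a fixed integer
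$k\ge2$, on
\[
\Xi=2e^{in\vartheta}\cdot
\begin{cases}
r^{k+1}g'\cos k\vartheta+inr^kg\sin k\vartheta,&r\le R_*,\\
inR_*^k\,g\sin k\vartheta,&r\ge R_*.
\end{cases}
\]
The value given there is
\begin{multline}\label{Q}
8\pi\int_0^{R_*}\diff r\,r^{2k+2}gg'\big\{(k+1)(\mu-2\eps^{-2}g^2)+2\Omega n\big\}\\
+4\pi n^2k^2R_*^{2k}\int_{R_*}^1\diff r\,r^{-1}g^2 .
\end{multline}
These two terms are the integrals of $\mathrm{Re}\,(\Xi^*H\Xi)$ over $\{r<R_*\}$ and
$\{r>R_*\}$, where $H$ is the linearized GP operator. (For the first, apply the
conformal vector field
$r^{k+1}\cos k\vartheta\,\partial_r+r^k\sin k\vartheta\,\partial_\vartheta$ to the GP
equation.) However, $\partial_r\Xi$ jumps at $R_*$. By Green's formula,
$\mathcal Q[\Xi]$ equals \eqref{Q} plus
\begin{equation}\label{missing}
\mathrm{Re}\oint_{r=R_*}\Xi^*\big(\partial_r\Xi|_{R_*^-}-\partial_r\Xi|_{R_*^+}\big)
=4\pi n^2k\,R_*^{2k}g^2(R_*).
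\end{equation}
The first term of \eqref{Q} is $-4\pi(k-1+o(1))\,\Omega^2g^2(R_*)$, the second is
nonnegative, and \eqref{missing} is $4\pi(k+o(1))\,\Omega^2g^2(R_*)$. Therefore
\[
\mathcal Q[\Xi]\ge4\pi(1+o(1))\,\Omega^2g^2(R_*)>0,
\]
and this perturbation raises the energy. Our results say nothing about symmetry
breaking at speeds below those in \eqref{regime}.

\end{document}
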